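\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Hom}{Hom}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Changemakers for Surgeries in Rational Homology Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the changemaker theorem of Greene and Gibbons from $S^3$ to all knots in all rational homology spheres. In this generality some amounts of change cannot be made, but the number of gaps is at most the dimension of the reduced Floer homology of the ambient manifold in a single degree. We show that this bound is attained. We also prove two converses: every changemaker lattice comes from a knot in $S^3$, and every primitive embedding of the trace lattice comes from a knot in some homology sphere with vanishing correction term.
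\end{abstract}

\maketitle

\section{Introduction}

In \cite{Gibbons}, Gibbons brought together Greene's obstructions to integral and half-integral surgeries in $S^3$ \cite{GreeneLens,GreeneBraid,GreeneGenus} as cases of one theorem about rational surgeries. We recall it first.

If $W$ is a smooth negative-definite cobordism from one rational homology sphere $M$ to another $M'$, and $\s\in\Spinc(W)$, put
$$\delta(W,\s):=d(M',\s|_{M'})-d(M,\s|_M)-\frac{c_1(\s)^2+b_2(W)}{4},$$
where $d$ is the correction term. We allow $M$ to be empty, and then omit its term. This quantity is additive under composition and is non-negative \cite[\S 9]{OSAbsolute}. A negative-definite 4-manifold $X$ is \emph{sharp} if every $\Spinc$-structure on $\partial X$ has an extension $\s$ with $\delta(X,\s)=0$.

Let $p/q=[a_1,\dots,a_\ell]>0$ be a Hirzebruch-Jung continued fraction with $a_i\geq2$ for $i\geq2$. A \emph{$p/q$-chain} is a sequence $x_1,\dots,x_\ell$ in the Euclidean lattice $\Z^N$ with $x_i\cdot x_i=a_i$, $x_i\cdot x_{i+1}=-1$, and all other products zero. It is \emph{primitive} if it spans a primitive sublattice. It has \emph{changemaker form} if, in some orthonormal basis, either $\ell=1$ and $x_1=\sum_j\sigma_jf_j$, or $\ell\geq2$ and
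\begin{equation}\label{form}
x_1=e_1+\sum_j\sigma_jf_j,\qquad x_i=-e_{i-1}+e_i+\sum_{t=1}^{a_i-2}e_{i,t}\quad(2\leq i\leq\ell).
\end{equation}
In both cases the $\sigma_j\geq0$ are required to form a \emph{changemaker set}: every integer between zero and their total is the sum of some of them.

Suppose that $Y=S^3_{-p/q}(C)$, that $W$ is the trace of the integral surgery given by the continued fraction, and that $-Y$ bounds a sharp $X$. Under further hypotheses on $X$ and on the correction terms of $Y$, Gibbons proves that $Q_X\oplus Q_W=-AA^t$ for an integral matrix $A$ whose last $\ell$ rows have changemaker form \cite[Theorem 1.2]{Gibbons}. McCoy \cite{McCoy} gives the theorem without these further hypotheses, and shows that the $\sigma_j>1$ are determined by $C$. Outside $S^3$, Caudell \cite{Caudell} has proved an analogue for integral $L$-space surgeries on knots in the Poincar\'e sphere. He also formulates it for other $L$-space homology spheres, and asks whether there is a useful version when the ambient homology sphere is not an $L$-space.

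Our purpose is to remove the restriction on the ambient manifold. The changemaker condition then fails, so we measure its failure. If $S$ is a finite subset of a coset of $2\Z$, let $\gap(S)$ be the number of pairs of consecutive elements of $S$ that differ by more than $2$. For $w\in\Z^N$, let
$$\gap(w):=\gap\{c\cdot w\mid c\in\{\pm1\}^N\}.$$
This counts the maximal runs of amounts between $0$ and $|w|_1=\sum|w_j|$ that cannot be paid with coins worth $|w_j|$. It vanishes exactly for changemaker sets.

Let $C$ be any knot in a rational homology sphere $\Sigma$, and let $Y$ be a rational homology sphere obtained by a non-trivial surgery on $C$. We call the surgery \emph{negative} if its coefficient, measured against the rational longitude, is negative. This can always be arranged by reversing orientations. Convert the surgery into an integral one on $C$ and a chain of unknots framed $-a_2,\dots,-a_\ell\leq-2$. Its trace $W:\Sigma\to Y$ is negative definite and contains a chain of spheres $x_2,\dots,x_\ell$. Let $w\in H_2(W;\Q)$ span their orthogonal complement. We scale $w$ so that, as $\s$ runs over the extensions of any given $\ft\in\Spinc(\Sigma)$, the numbers $\langle c_1(\s),w\rangle$ fill a coset of $2\Z$ (see Lemma \ref{onehandle}). If $\Sigma$ is an integral homology sphere, this says that $w$ is a primitive integral class. For $k$ in the coset, define the \emph{deficiency}
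$$D(\ft,k):=\min\{\delta(W,\s)\mid \s|_\Sigma=\ft,\ \langle c_1(\s),w\rangle=k\}.$$
The deficiencies of \cite{Gibbons} are the numbers $\delta(W,\s)$ for $\Sigma=S^3$, with $c_1(\s)^2$ maximal given $\s|_Y$.

We use coefficients in $\Z/2$, regard $HF_{\mathrm{red}}$ as a graded quotient of $HF^+$, and write $\rho_h(\Sigma,\ft)$ for its dimension in degree $h$.

\begin{thm}\label{main}
For every negative surgery on a knot in a rational homology sphere $\Sigma$, every $\ft\in\Spinc(\Sigma)$, and every $h\in d(\Sigma,\ft)+2\Z_{\geq0}$,
$$\gap\{k\mid D(\ft,k)\leq h-d(\Sigma,\ft)\}\leq\rho_h(\Sigma,\ft).$$
\end{thm}

From this we obtain the general changemaker theorem.

\begin{thm}\label{changemaker}
Let $Y$ be a negative surgery on a knot in a rational homology sphere $\Sigma$. Suppose that $-Y$ bounds a sharp $X$, and put $Z=W\cup_YX$ and $N=b_2(Z)$.
\begin{enumerate}
\item For all $\ft$ and $h$ as above, the set
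$$S_h(\ft):=\{\langle c_1(\s),w\rangle\mid\s\in\Spinc(Z),\ \s|_\Sigma=\ft,\ c_1(\s)^2+N\geq-4h\}$$
has at most $\rho_h(\Sigma,\ft)$ gaps.
\item Suppose that $\Sigma$ is an integral homology sphere, that the coefficient is $-p/q$, and that $Q_Z$ is diagonalisable, which is automatic if $d(\Sigma)\geq0$. Then $Q_X\oplus Q_W=-AA^t$ for an integral $N\times N$ matrix $A$. Its last $\ell$ rows are a primitive $p/q$-chain, its other rows are a basis of the orthogonal complement of this chain, and the image of $w$ in $\Z^N$ satisfies
$$\gap(w)\leq\rho_0(\Sigma).$$
\item If, in addition, $\rho_0(\Sigma)=0$, then the chain has changemaker form.
\end{enumerate}
\end{thm}

Taking $\Sigma=S^3$ recovers Gibbons' theorem. Part (3) gives the same conclusion in every Seifert fibred homology sphere, oriented as the boundary of a negative-definite plumbing, since there $d\geq0$ and $HF_{\mathrm{red}}$ lies in odd degrees \cite{OSPlumbed}. If $\Sigma$ is any $L$-space, part (1) says that no $S_h(\ft)$ has a gap, whatever the slope and the homology class of the knot. When $Q_Z=-E_8\oplus-\Z^n$, the two lowest levels give Caudell's conditions.

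The next theorem shows that these statements are best possible. We say that a chain is \emph{realised} in $\Sigma$ if, up to an isometry of $\Z^N$, it arises in Theorem \ref{changemaker}(2) from a knot in $\Sigma$ and a simply connected sharp $X$.

\begin{thm}\label{converse}\
\begin{enumerate}
\item Every chain of changemaker form is realised in $S^3$.
\item Every primitive chain is realised in some integral homology sphere with $d=0$.
\item Let $-\Sigma$ bound a negative-definite star-shaped plumbing of spheres, with non-central weights at most $-2$. Then the fibre-framed surgery on a regular fibre gives equality in Theorem \ref{main}, and with a suitable $X$ in Theorem \ref{changemaker}(1), for all $\ft$ and $h$. Moreover, for every $k\geq0$ there is an instance of Theorem \ref{changemaker}(2) with $d(\Sigma)=0$ and $\gap(w)=\rho_0(\Sigma)=k$.
\end{enumerate}
\end{thm}

Thus a chain is realised in $S^3$ if and only if it has changemaker form, while the condition $d(\Sigma)=0$ alone puts no restriction on a primitive chain. For an example of (3), let $-\Sigma$ be the Brieskorn sphere $\Sigma(2,3,7)$. Its plumbing lattice is $\Z^4$, with centre $(1,0,0,0)$ and legs $(-1,1,0,0)$, $(-1,-1,1,0)$ and $(-1,-1,-2,1)$. Hence $w=(1,1,2,6)$. The only amount that cannot be paid is $5$, and $\rho_0(\Sigma)=1$. So the changemaker theorem holds for one orientation of $\Sigma(2,3,7)$ and fails for the other.

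The equality for Seifert spaces is in essence N\'emethi's computation of their Floer homology from the sublevel sets of a function of one variable \cite{Nemethi}. Theorem \ref{main} says that one inequality in that computation holds for every knot in every rational homology sphere.

\section{An application of the mapping cone}\label{cone}

Throughout this section, $W':M\to M'$ is a negative-definite cobordism between rational homology spheres, consisting of one 2-handle attached along a knot $J\subset M$. Fix $\ft\in\Spinc(M')$ and write $d=d(M',\ft)$. The extensions of $\ft$ over $W'$ form an affine space over $H^2(W',M')\cong\Z$. We list them in order as $\s_l$, $l\in\Z$, and put
$$\delta_l=\delta(W',\s_l)\in2\Z_{\geq0},\qquad\Delta_l=\frac{c_1(\s_l)^2+1}{4}.$$
Note that $\Delta_l$ is a quadratic function of $l$ with negative leading coefficient.

We use the surgery formula of Ozsv\'ath and Szab\'o \cite{OSRat}, in the absolutely graded form given by Hedden and Levine \cite[Theorem 1.1]{HL}. Let $C_l=CFK^\infty(M,J,\s_l|_M)$, with its two filtrations $i$ and $j$. There are rational numbers $s_l$, which form an arithmetic progression and depend only on homological data, and quotient complexes
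$$A_l=C_l\{i\geq0\text{ or }j\geq s_l\},\qquad B_l=C_l\{i\geq0\},$$
whose gradings we raise by $\Delta_l+1$ and $\Delta_l$ respectively. The map $v_l:A_l\to B_l$ is the projection. The map $h_l:A_l\to B_{l+1}$ is the projection to $C_l\{j\geq s_l\}$ followed by a homotopy equivalence, and it is induced by a homotopy equivalence $C_l\to C_{l+1}$. Both maps have degree $-1$. For $a\ll0\ll b$, the graded module $HF^+(M',\ft)$ is the homology of the mapping cone of
$$\sum_l(v_l+h_l):\bigoplus_{l=a}^{b}A_l\longrightarrow\bigoplus_{l=a}^{b+1}B_l.$$
If $\Phi$ is the induced map on homology, we therefore have an exact sequence
\begin{equation}\label{exact}
0\longrightarrow\operatorname{coker}\Phi\longrightarrow HF^+(M',\ft)\longrightarrow\ker\Phi\longrightarrow0.
\end{equation}

Given $e\in d+2\Z$, let $\alpha_l\in H_{e+1}(A_l)$ and $\beta_l\in H_e(B_l)$ be the images of the non-zero element of $H_{e-\Delta_l}(C_l)\cong\Z/2$. The tower of $B_l$ begins in degree $d(M,\s_l|_M)+\Delta_l=d-\delta_l$. Hence
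\begin{equation}\label{towers}
\Phi(\alpha_l)=\beta_l+\beta_{l+1},\qquad\text{and}\qquad\beta_l\neq0\iff\delta_l\geq d-e.
\end{equation}

We say that $J$ is \emph{Floer simple} if, in each $\Spinc$-structure on $M$, its complex $CFK^\infty$ has a model with a single generator over $(\Z/2)[U,U^{-1}]$.

\begin{lem}\label{runs}
For each integer $m\geq0$, the number of finite maximal runs of consecutive $l$ with $\delta_l>2m$ is at most $\rho_{d-2m-1}(M',\ft)$. Equality holds if $J$ is Floer simple.
\end{lem}
\begin{proof}
Take $e=d-2m-2$, so that $\beta_l\neq0$ exactly when $\delta_l>2m$. Since $\delta_l\to\infty$ as $|l|\to\infty$, we may assume that every $l$ with $\delta_l\leq2m$ lies strictly between $a$ and $b$.

If $[l_1,l_2]$ is a finite maximal run, then by \eqref{towers}
$$\Phi(\alpha_{l_1-1}+\dots+\alpha_{l_2})=\beta_{l_1-1}+\beta_{l_2+1}=0.$$
Each $\alpha_l$ in this sum is non-zero, because $\Phi(\alpha_l)\neq0$. Different runs use disjoint sets of indices, so they give independent elements of $\ker\Phi$ in degree $e+1$. As $e+1-d$ is odd, all of $HF^+_{e+1}(M',\ft)$ is reduced, and \eqref{exact} gives the inequality.

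If $J$ is Floer simple, then $H_{e+1}(B_l)=0$ and $H_{e+1}(A_l)$ is spanned by $\alpha_l$. Also, $\alpha_l\neq0$ only if one of its two projections is non-zero, that is, only if $\beta_l\neq0$ or $\beta_{l+1}\neq0$. In this degree $\Phi$ therefore splits into one block for each maximal run. A finite run has a one-dimensional kernel, and a run containing $a$ or $b+1$ has none.
\end{proof}

For Theorem \ref{converse} we also need a way of making sharp manifolds.

\begin{lem}\label{criterion}
Let $e=\max_l\bigl(d(M,\s_l|_M)+\Delta_l\bigr)$. If $H_{e+1}(A_l)$ is spanned by $\alpha_l$ for every $l$, then $\min_l\delta_l=0$. In particular, this holds when $J$ is Floer simple.
\end{lem}
\begin{proof}
We have $e=d-\min_l\delta_l$, so every $\beta_l$ is non-zero. In degree $e$ the image of $\Phi$ is spanned by the $\beta_l+\beta_{l+1}$, and so does not contain $\beta_0$. Thus $\beta_0$ gives a non-zero element of $HF^+_e(M',\ft)$ that lies in the image of every power of $U$. Hence $d\leq e$.
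\end{proof}

\begin{lem}\label{tying}
Replace $J$ by its connected sum with the positive torus knot $T_{2,2g+1}$, keeping the surgery coefficient. If $g$ is large enough, then $\min_l\delta_l=0$ for every $\ft$.
\end{lem}
\begin{proof}
The numbers $s_l$, $\Delta_l$ and $e$ of Lemma \ref{criterion} do not depend on $g$. Let $C_l$ still denote the complex of $J$. By the K\"unneth formula \cite[\S 5]{OSRat}, that of the new knot is $C_l\otimes T$, where $T$ is the staircase with generators
$$y_k\text{ in degree }0\text{ at }(k,g-k)\quad(0\leq k\leq g),$$
$$z_k\text{ in degree }1\text{ at }(k,g-k+1)\quad(1\leq k\leq g),$$
and $\partial z_k=y_{k-1}+y_k$. Put $A^-_l=(C_l\otimes T)\{i<0,\ j<s_l\}$, with its unshifted grading, and $Q_k=\{i<-k,\ j<s_l-g+k\}$. Then
$$A^-_l=\bigoplus_kC_l\{Q_k\}\,y_k\ \oplus\ \bigoplus_kC_l\{Q_{k-1}\cap Q_k\}\,z_k.$$
The $k$ for which $Q_k$ contains a given point form an interval, so the sequence
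$$0\longrightarrow\bigoplus_kC_l\{Q_{k-1}\cap Q_k\}\longrightarrow\bigoplus_kC_l\{Q_k\}\longrightarrow C_l\Bigl\{\bigcup_kQ_k\Bigr\}\longrightarrow0$$
is exact. Hence $A_l^-$ is quasi-isomorphic to the last term, on which $i+j<s_l-g$.

Since $U$ lowers both the degree and $i+j$ by $2$, there is a constant $\kappa$ such that every generator $[\mathbf{x},i,j]$ of $CFK^\infty(M,J)$ has degree at most $i+j+\kappa$. So $H_*(A^-_l)$ vanishes in degrees $s_l-g+\kappa$ and above. As $\Delta_l+s_l$ is bounded above, for large $g$ we have
$$e-\Delta_l-1\geq s_l-g+\kappa$$
for all $l$ and each of the finitely many $\ft$. Then $H_{e-\Delta_l}(C_l\otimes T)$ surjects onto the homology of the quotient by $A_l^-$ in that degree, and Lemma \ref{criterion} applies.
\end{proof}

\begin{cor}\label{allsharp}
Every negative-definite integral lattice is the intersection form of a simply connected sharp 4-manifold.
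\end{cor}
\begin{proof}
Take a framed link whose linking matrix represents the lattice. Attach its handles to $D^4$ one at a time, applying Lemma \ref{tying} to each. The linking matrix is unchanged, and each stage is sharp by the additivity of $\delta$.
\end{proof}

\section{Preliminaries on traces and chains}

We now relate rational surgeries to the situation of Section \ref{cone}, and translate between the vector $w$ and the form \eqref{form}.

\subsection{The Trace Upside Down}\label{upside}

Each level of $W$ between two handles is a Dehn filling of the exterior of $C$, and the next handle is attached along the core of the filling torus. The sphere $x_i$ is the union of the cocore of handle $i-1$ and the core of handle $i$. This description is unchanged when $W$ is turned upside down. Hence, as a cobordism $-Y\to-\Sigma$, it is again the trace of a knot with a chain of unknots attached, and these unknots give the spheres $x_\ell,\dots,x_2$ in that order. Attaching the unknots first, we obtain
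\begin{equation}\label{split}
W=\bigl((-Y\times I)\,\natural\,P\bigr)\cup W',\qquad W':(-Y)\#\partial P\longrightarrow-\Sigma.
\end{equation}
Here $P$ is the linear plumbing of the spheres (a ball if $\ell=1$), and $W'$ has one 2-handle. This is the four-dimensional form of the passage from a rational surgery to a reducible surgery on a cable, which Caudell uses for half-integral slopes \cite{Caudell}.

\begin{lem}\label{onehandle}
Let $\s_l$ be the extensions of $\ft\in\Spinc(\Sigma)$ over $W'$. The values of $\langle c_1(\s),w\rangle$ on the extensions of $\ft$ over $W$ are the numbers $k_l=\langle c_1(\s_l),w\rangle$. They form an arithmetic progression whose step is non-zero and independent of $\ft$, and $D(\ft,k_l)=\delta(W',\s_l)$.
\end{lem}
\begin{proof}
The splitting $H_2(W;\Q)=H_2(P;\Q)\oplus H_2(W';\Q)$ is orthogonal, so $w$ spans the second summand. The step is twice the value on $w$ of a generator of $H^2(W',\Sigma)$. If $\s$ restricts to $\s_l$, then $\delta(W,\s)=\delta(P,\s|_P)+\delta(W',\s_l)$, since $d$ is additive under connected sum and changes sign with orientation. As $P$ is sharp \cite{OSPlumbed}, each $\s_l$ has an extension for which the first term is zero.
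\end{proof}

\subsection{Recognising the Changemaker Form}

Define $m_{\ell+1}=0$, $m_\ell=1$ and $m_{i-1}=a_im_i-m_{i+1}$. Then $m_0=p$ and $q=m_1>m_2>\dots>m_{\ell+1}$. For a $p/q$-chain, the vector
$$w=\sum_{i=1}^{\ell}m_ix_i$$
satisfies $w\cdot x_1=p$, $w\cdot x_i=0$ for $i\geq2$, and $w\cdot w=pq$. For the chain of a surgery, it is the class $w$ of the introduction.

\begin{lem}\label{length}
Every $p/q$-chain has $|w|_1\geq q$.
\end{lem}
\begin{proof}
If $p\geq q$, then $|w|_1\geq\sqrt{pq}\geq q$. Otherwise $\ell\geq2$ and $x_1$ is a unit vector. Then $x_1+x_2,x_3,\dots,x_\ell$ is a $p/(q-p)$-chain in $x_1^\perp\cong\Z^{N-1}$, and its vector $w'$ satisfies $w=px_1+w'$. By induction on $\ell$, we have $|w|_1\geq p+(q-p)$.
\end{proof}

\begin{prop}\label{recognise}
A chain has changemaker form if and only if $\gap(w)=0$.
\end{prop}
\begin{proof}
We may assume $\ell\geq2$. Suppose first that the chain has the form \eqref{form}. The entries of $w$ are $q\sigma_j$ on $f_j$, $m_i-m_{i+1}$ on $e_i$, and $m_i$ on $e_{i,t}$. For fixed $i\geq2$, the entries on $e_i$ and the $e_{i,t}$ are at most $m_i$ and total $m_{i-1}-m_i$. By descending induction, the entries with index at least $i$ form a changemaker set with total $m_{i-1}-1$. In particular,
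\begin{equation}\label{smallchange}
\text{the entries on the $e_i$ and $e_{i,t}$, $i\geq2$, are a changemaker set with total $q-1$.}
\end{equation}
Adjoining the $q\sigma_j$, and then $q-m_2$, leaves this a changemaker set. So $\gap(w)=0$.

Now suppose $\gap(w)=0$. Call the elements of $\{\pm1\}^N$ \emph{vertices}. As in \cite{Gibbons}, we shall find the shape of the $x_i$ by pairing them with suitable vertices. Let $\Lambda=\langle x_2,\dots,x_\ell\rangle$ and $u=w-qx_1\in\Lambda$. Every vertex $c$ satisfies
\begin{equation}\label{cong}
c\cdot u\equiv c\cdot w-qa_1\pmod{2q}.
\end{equation}

\emph{Step 1.} Let $v\mapsto v'$ be any isometric embedding of $\Lambda$ in a Euclidean lattice. Let $c'$ be a vertex of that lattice, and $c$ a vertex of $\Z^N$ with $c\cdot u\equiv c'\cdot u'\pmod{2q}$. We claim that for some $v\in\Lambda$ the vector $c+2v$ is a vertex which defines the same functional on $\Lambda$ as $c'$.

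Evaluation on $u$ induces a map $\Lambda^*/\Lambda\to\Z/q$, because $u\cdot x_2=q$ and $u\cdot x_i=0$ for $i\geq3$. It is onto because $m_\ell=1$, and hence bijective because $\det\Lambda=q$. The functionals defined by $c'$ and $c$ are both characteristic, and half their difference lies in the kernel of this map. So $c'$ and $c+2v$ agree on $\Lambda$ for some $v\in\Lambda$. It follows that
$$|c+2v|^2-|c|^2=4(c\cdot v+v\cdot v)=|c'|^2-|c'-2v'|^2.$$
Vertices are exactly the shortest vectors with odd entries. So the left side is non-negative and the right side is non-positive. Both vanish, and $c+2v$ is a vertex.

\emph{Step 2.} By Lemma \ref{length} and \eqref{cong}, the numbers $c\cdot u$ take all $q$ residues modulo $2q$ that have the parity of $u\cdot u$. Apply Step 1 to the embedding of $\Lambda$ given by \eqref{form}. If $v'$ has entries in $\{0,\pm1\}$, then some vertex $c'$ has $c'\cdot v'=v\cdot v$. Hence some vertex $c$ has $c\cdot v=v\cdot v$, which forces the entries of $v$ to lie in $\{0,\pm1\}$.

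This applies to $x_i$, to $x_i+x_{i+1}$, and to $x_i\pm x_j$, for $i\geq2$ and $j\geq i+2$. So $x_i$ and $x_j$ have disjoint supports, while $x_i$ and $x_{i+1}$ share exactly one co-ordinate, in which their signs are opposite. After changing signs of basis vectors, every non-zero entry of $x_2,\dots,x_\ell$ is $1$, except that for $i\geq3$ the vector $x_i$ has entry $-1$ where it meets $x_{i-1}$. Let $S$ be the union of their supports. The entries of $u$ on $S$ have the form $m_i$ or $m_i-m_{i+1}$ with $i\geq2$, so they lie between $1$ and $q-1$.

\emph{Step 3.} Write $x_1=y+\sigma$, with $y$ supported on $S$ and $\sigma$ supported off $S$. We may take the entries of $\sigma$ to be non-negative. Then $w=w_S+q\sigma$, where $w_S=qy+u$.

Let $\one=(1,\dots,1)$. A vertex that agrees with $\one$ as a functional on $\Lambda$ equals $\one$ on $S$, as one sees by pairing it with $x_2,x_3,\dots$ in turn. Apply Step 1 to the given embedding, with $c'=\one$. Since $\Lambda$ is orthogonal to $w$ and $\sigma$, every vertex $c$ with $c\cdot w\equiv\one\cdot w\pmod{2q}$ satisfies
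$$c\cdot w=\one\cdot w_S+q\,c\cdot\sigma.$$
As $\gap(w)=0$, these numbers exhaust their residue class in the interval $[-|w|_1,|w|_1]$. Hence $\gap(\sigma)=0$. Comparing the extreme values $\one\cdot w_S\pm q|\sigma|_1$ with the ends of the interval, we also get
$$|w_S|_1\pm\one\cdot w_S<2q.$$
In other words, the positive entries of $w_S$ total less than $q$, and so do the absolute values of its negative entries. In particular, every entry of $y$ is $0$ or $-1$.

Since $y\cdot x_2=-1$, the vector $y$ has exactly one non-zero entry on the support of $x_2$. Suppose that this is the co-ordinate shared with $x_3$. Then $y\cdot x_3=0$ forces a second non-zero entry on the support of $x_3$. The negative entries of $w_S$ then have total size at least
$$(q-m_2+m_3)+(q-m_3)>q,$$
a contradiction. So the co-ordinate belongs to $x_2$ alone. The equations $y\cdot x_i=0$, for $i=3,\dots,\ell$ in turn, now show that $y$ has no other non-zero entry. Taking $e_1=y$ gives \eqref{form}.
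\end{proof}

\subsection{Sums of Torus Knots}\label{torus}

Let $V_i(K)\geq0$ be the invariants of a knot $K\subset S^3$ used in \cite{NiWu}. Let $W_1$ be the trace of $-n$-surgery on the mirror of $K$, with generator $x_1$. The formula of Ni and Wu \cite[Proposition 1.6]{NiWu} says that
\begin{equation}\label{NW}
\delta(W_1,\s)=2V_i(K)\quad\text{if }|\langle c_1(\s),x_1\rangle|=n-2i\text{ and }0\leq i\leq n/2.
\end{equation}

Fix a changemaker set $\sigma=(\sigma_1,\dots,\sigma_s)$ of positive integers, and put
$$K_\sigma=\mathop{\#}_{j}T_{\sigma_j,\sigma_j+1},\qquad g=\sum_j\frac{\sigma_j(\sigma_j-1)}{2}.$$
Let $R_m(t)$ count the elements less than $t$ in the semigroup generated by $m$ and $m+1$. Borodzik and Livingston's computation for sums of algebraic knots \cite[\S 5]{BL} gives
\begin{equation}\label{BL}
V_{g-t}(K_\sigma)=\min_{t_1+\dots+t_s=t}\ \sum_jR_{\sigma_j}(t_j).
\end{equation}

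\begin{lem}\label{vectors}
For $0\leq i\leq g+|\sigma|_1$ there is a vector $c^{(i)}\in\Z^s$ with odd entries such that $c^{(i)}\cdot\sigma=|\sigma|^2-2i$ and $|c^{(i)}|^2-s\leq8V_i(K_\sigma)$.
\end{lem}
\begin{proof}
For $\xi\in\Z^s$ put $\phi(\xi)=\sum_j\xi_j(\xi_j+1)/2$, and let
$$E(t)=\min\{\phi(\xi)\mid\xi\cdot\sigma=t\}.$$
Writing $c^{(i)}=2\xi+\one$ and $t=g-i$, we must show that $E(t)\leq V_{g-t}(K_\sigma)$ for $-|\sigma|_1\leq t\leq g$. If $t\leq0$, the changemaker condition supplies $\xi\in\{0,-1\}^s$, so $E(t)=0$. We may therefore assume $0<t\leq g$.

We first show that $E$ is non-decreasing on the non-negative integers. Suppose $\xi\cdot\sigma\geq t'\geq0$. Replace the negative entries of $\xi$ by zero, and then lower positive entries for as long as $\xi\cdot\sigma\geq t'$ remains true. This does not increase $\phi$. Now either $\xi=0$ and $t'=0$, or the excess $\xi\cdot\sigma-t'$ is less than every $\sigma_j$ with $\xi_j>0$. In the second case the excess is a sum of coins $\sigma_j$ with $\xi_j=0$. Changing those entries to $-1$ removes the excess without changing $\phi$.

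Next, the substitution $\xi\mapsto\sigma-\one-\xi$ gives $E(2g-t')=E(t')+g-t'$. So $E(t')-t'$ is non-increasing for $t'\leq2g$. Together, these two facts yield
\begin{equation}\label{lipschitz}
E(t)\leq E(t')+\max\{0,t-t'\}\quad\text{for all }t'\geq0.
\end{equation}

The semigroup generated by $m$ and $m+1$ is the union of the integer intervals $[km,km+k]$, $k\geq0$. Hence for every $\tau\in\Z$ there is a $k\geq0$ with
$$R_m(\tau)=\frac{k(k+1)}{2}+\max\{0,\tau-km\}.$$
Indeed, take the least $k\in[0,m-1]$ with $\tau\leq km+k$, or $k=m-1$ if there is none. Choose $t_j$ attaining the minimum in \eqref{BL}, and let $\xi_j$ be the corresponding values of $k$. By \eqref{lipschitz},
$$V_{g-t}(K_\sigma)\geq\phi(\xi)+\max\{0,t-\xi\cdot\sigma\}\geq E(t).\qedhere$$
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Write $h=d(\Sigma,\ft)+2m$, and apply Lemma \ref{runs} to the cobordism $W'$ of \eqref{split}, for which $M'=-\Sigma$. By Lemma \ref{onehandle}, the gaps of $\{k\mid D(\ft,k)\leq2m\}$ correspond to the finite maximal runs of $l$ with $\delta_l>2m$. Their number is therefore at most $\rho_{-h-1}(-\Sigma,\ft)$. This equals $\rho_h(\Sigma,\ft)$, by the duality between $HF^+_h(\Sigma)$ and $HF^-_{-h-2}(-\Sigma)$ \cite[\S 7]{OSTriangles} and the degree $-1$ isomorphism from $HF^+_{\mathrm{red}}$ to $HF^-_{\mathrm{red}}$.
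\end{proof}

\subsection{Proof of Theorem \ref{changemaker}}

A $\Spinc$-structure $\s$ on $Z$ is a pair of structures on $X$ and $W$ that agree on $Y$. If $\s|_\Sigma=\ft$, then
\begin{equation}\label{add}
-d(\Sigma,\ft)-\frac{c_1(\s)^2+N}{4}=\delta(X,\s|_X)+\delta(W,\s|_W).
\end{equation}
Since $X$ is sharp, every structure on $W$ extends with $\delta(X,\s|_X)=0$. Hence
\begin{equation}\label{levels}
S_h(\ft)=\{k\mid D(\ft,k)\leq h-d(\Sigma,\ft)\},
\end{equation}
and part (1) follows from Theorem \ref{main}.

Now let $\Sigma$ be an integral homology sphere. Then $Q_Z$ is unimodular on $H_2(Z)/\mathrm{Tors}$, and the classes $c_1(\s)$ give all of its characteristic covectors. If $d(\Sigma)\geq0$, then \eqref{add} shows that each of them has $-c_1(\s)^2\geq N$. By Elkies' theorem \cite{Elkies}, the only definite unimodular lattice with this property is the diagonal one.

Identify $-Q_Z$ with $\Z^N$. Let the rows of $A$ be the images of a basis of $H_2(X)/\mathrm{Tors}$, followed by those of the handle classes $x_1,\dots,x_\ell$ of $W$. Every $\Spinc$-structure on $W$ extends over $Z$, so $H^2(Z)\to H^2(W)$ is onto and the chain is primitive. The exact sequence
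$$H_2(X)\longrightarrow H_2(Z)\longrightarrow H_2(W,Y)\cong\Hom(H_2(W),\Z)$$
shows that the other rows span its orthogonal complement. Applying \eqref{add} to a vertex gives $d(\Sigma)\leq0$, so $h=0$ is allowed in part (1). As $S_0=\{c\cdot w\mid c\in\{\pm1\}^N\}$, we obtain part (2). Part (3) follows from Proposition \ref{recognise}.\qed

\subsection{Proof of Theorem \ref{converse}(1)}

Take a chain of changemaker form and put $n=a_1$. A co-ordinate that is not used by the chain can be supplied by blowing up $X$, so we may assume there are none. The construction of $X$ is a standard one (cf.\ \cite{OwensStrle}); the work lies in proving sharpness.

Start with an unlink $U_1,\dots,U_\ell$, where $U_1$ is drawn as the connected sum of the unknotted closed braids $T_{\sigma_j,1}$. Add a $(-1)$-framed circle for each basis vector: the axis of the $j$-th braid for $f_j$; a circle linking $U_i$ and $U_{i+1}$ once each, as in a linear chain, for $e_i$ with $i<\ell$; and a meridian of the appropriate $U_i$ for each remaining vector. These $N$ circles form an unlink. With suitable orientations, their linking numbers with $U_i$ are the entries of $x_i$.

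Let $X$ be the 4-manifold obtained by putting dots on the $U_i$. The 2-handles identify the generators of $\pi_1$ with one another, and one of them kills the last generator, so $X$ is simply connected. Replace the dots by zeros and blow down the $N$ circles. The result is $K_\sigma$ with a chain of unknots attached, framed $a_1,\dots,a_\ell$. Hence $\partial X=-Y$, where $Y$ is $-p/q$-surgery on the mirror of $K_\sigma$. Gluing on $W$ adds a $0$-framed meridian to each $U_i$, cancelling the 1-handles. So $Z$ is a punctured $\#^N\overline{\mathbb{CP}}{}^2$, in which the handle classes of $W$ are the given $x_i$.

Let $0\leq i\leq\lfloor n/2\rfloor$. As $n\leq|\sigma|^2+1=2g+|\sigma|_1+1$, Lemma \ref{vectors} applies to $i$. If $q=1$, let $c=c^{(i)}$. If $q>1$, extend $c^{(i)}$ to $c\in\Z^N$ by putting $1$ on $e_1$ and arbitrary signs $\pm1$ on the remaining co-ordinates. In either case $c\cdot x_1=n-2i$. Let $\s\in\Spinc(Z)$ have Chern class $\pm c$. By additivity and \eqref{NW},
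$$2V_i(K_\sigma)\geq\frac{|c|^2-N}{4}=\delta(Z,\s)\geq\delta(X,\s|_X)+2V_i(K_\sigma).$$
Hence $\delta(X,\s|_X)=0$.

It remains to see that these $\s$ restrict to all $p$ of the $\Spinc$-structures on $Y$. The residue of $\langle c_1(\s),w\rangle$ modulo $2p$ depends only on $\s|_Y$, since $p$ divides each $w\cdot x_j$. By \eqref{smallchange}, the values of $c\cdot w$ for a given $i$ are
$$p-2qi+\eta,\qquad\eta=-(q-1),\,-(q-3),\,\dots,\,q-1,$$
and this is also true when $q=1$. Letting $i$ and the sign of $c$ vary, we obtain every integer $k\equiv p+q-1\pmod2$ with $|k|\leq p+q-1$. These give $p$ distinct residues modulo $2p$. So $X$ is sharp.\qed

\subsection{Proof of Theorem \ref{converse}(2)}\label{anychain}

Let $\Gamma\subset\Z^N$ be the orthogonal complement of a primitive chain. Let $X$ be any simply connected sharp manifold with $-Q_X\cong\Gamma$; one exists by Corollary \ref{allsharp}.

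The map $\Z^N\to\Z^\ell$ given by $v\mapsto(v\cdot x_i)_i$ is onto, with kernel $\Gamma$. Choose $z$ mapping to $(0,\dots,0,-1)$. The images of $x_2,\dots,x_\ell,z$ form a triangular basis of $\Z^\ell$. So these vectors and a basis of $\Gamma$ together form a basis of $\Z^N$.

Pairing with $-z$ defines an element of $\Hom(H_2(X),\Z)\cong H_2(X,\partial X)$. Let $J\subset\partial X$ be any knot representing its boundary, so that $J$ bounds a surface in this class. Attach a 2-handle along $J$, framed so that the capped surface has square $-z\cdot z$. Then attach a chain of unknots framed $-a_\ell,\dots,-a_2$, beginning with a meridian of $J$. The resulting simply connected manifold $Z$ has $-Q_Z=\Z^N$, so its boundary is an integral homology sphere $-\Sigma$.

We may regard $Z$ as the sharp manifold $X\natural P$ with one handle attached. By Lemma \ref{tying}, after tying a suitable torus knot into $J$ we may assume that $Z$ is sharp. Since its form is diagonal, $d(\Sigma)=0$.

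By Section \ref{upside}, $W=Z\setminus\operatorname{int}X$ is the trace of a negative surgery on a knot in $\Sigma$, with handle classes $x_1',x_2,\dots,x_\ell$ for some $x_1'$. These form a basis of $H_2(W)=\Gamma^\perp=\langle x_1,\dots,x_\ell\rangle$. As $x_1'-x_1$ is orthogonal to the spheres, $x_1'=x_1+tw$ for an integer $t$, and the coefficient of $x_1$ gives $1+tq=\pm1$. If $t=0$, we have the given chain. Otherwise $q=1$ and $x_1'=-x_1$, or $q=2$ and $x_1'=-x_1-x_2$. In these cases the two chains differ by an isometry of $\Z^N$, namely $-1$ or minus the reflection in $x_2$.\qed

\subsection{Proof of Theorem \ref{converse}(3)}

Let $Z$ be the star-shaped plumbing, and let $X$ be the boundary sum of its legs, which is sharp. Then $W$ is the central handle, which is the trace of the fibre-framed surgery on a regular fibre of $\Sigma$. Its attaching circle in $\partial X$ is a connected sum of cores of Heegaard solid tori in lens spaces, and is Floer simple by the K\"unneth formula. Hence Lemma \ref{runs} is an equality. So, therefore, are Theorem \ref{main} and, by \eqref{levels}, Theorem \ref{changemaker}(1).

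For the last claim, the case $k=0$ is given by $S^3$. For $k\geq1$, take $q=1$ and $w=(1,3,\dots,3)\in\Z^{k+1}$. The amounts that can be paid are $3j$ and $3j+1$ for $0\leq j\leq k$, so $\gap(w)=k$. The lattice $w^\perp$ is linear, with weights $10,2,\dots,2$. In Section \ref{anychain} we may therefore take $X$ to be a linear plumbing. Every homology class in the lens space $\partial X$ contains a simple knot, and these are Floer simple \cite{Rasmussen}. Take $J$ to be such a knot. By Lemma \ref{criterion}, $Z$ is sharp without any further knotting, so $d(\Sigma)=0$. Equality in Lemma \ref{runs} then gives $\rho_0(\Sigma)=\gap(w)=k$.\qed

\subsection{A Remark on Sharpness and Realisation}

The sharpness of $X$ enters Theorem \ref{changemaker}(1) one $\Spinc$-structure at a time. If $X$ is only negative definite, \eqref{add} still shows that the left side of \eqref{levels} is contained in the right. Each pair $(\ft,k)$ determines a $\Spinc$-structure on $Y$. If this structure extends over $X$ with $\delta=0$, then $k$ lies in both sides of \eqref{levels} or in neither. So at most $\rho_h(\Sigma,\ft)$ gaps of $S_h(\ft)$ contain such a $k$.

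One might also ask, for each primitive chain, for the least value of $\rho_0(\Sigma)$ among the homology spheres in which it is realised. We have shown that this number exists and is at least $\gap(w)$. The proofs above give equality when $\gap(w)=0$, and when $q=1$ and $w^\perp$ is a linear lattice. We have not determined whether equality holds for every chain.

\begin{thebibliography}{99}

\bibitem{BL} M. Borodzik and C. Livingston, \emph{Heegaard Floer homology and rational cuspidal curves}, Forum Math. Sigma \textbf{2} (2014), e28.

\bibitem{Caudell} J. Caudell, \emph{On lens space surgeries from the Poincar\'e homology sphere}, arXiv:2308.15569.

\bibitem{Elkies} N. Elkies, \emph{A characterization of the $\Z^n$ lattice}, Math. Res. Lett. \textbf{2} (1995), 321--326.

\bibitem{Gibbons} J. Gibbons, \emph{Deficiency symmetries of surgeries in $S^3$}, arXiv:1304.0367.

\bibitem{GreeneLens} J. Greene, \emph{The lens space realization problem}, Ann. of Math. \textbf{177} (2013), 449--511.

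\bibitem{GreeneBraid} J. Greene, \emph{Donaldson's theorem, Heegaard Floer homology, and knots with unknotting number one}, Adv. Math. \textbf{255} (2014), 672--705.

\bibitem{GreeneGenus} J. Greene, \emph{L-space surgeries, genus bounds, and the cabling conjecture}, J. Differential Geom. \textbf{100} (2015), 491--506.

\bibitem{HL} M. Hedden and A. S. Levine, \emph{A surgery formula for knot Floer homology}, Quantum Topol. \textbf{15} (2024); arXiv:1901.02488.

\bibitem{McCoy} D. McCoy, \emph{Bounds on alternating surgery slopes}, Algebr. Geom. Topol. \textbf{17} (2017); arXiv:1412.0906.

\bibitem{Nemethi} A. N\'emethi, \emph{On the Ozsv\'ath-Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. \textbf{9} (2005), 991--1042.

\bibitem{NiWu} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015), 1--17.

\bibitem{OwensStrle} B. Owens and S. Strle, \emph{Dehn surgeries and negative-definite four-manifolds}, Selecta Math. \textbf{18} (2012), 839--854.

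\bibitem{OSAbsolute} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem{OSPlumbed} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. \textbf{7} (2003), 185--224.

\bibitem{OSTriangles} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006), 326--400.

\bibitem{OSRat} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011), 1--68.

\bibitem{Rasmussen} J. Rasmussen, \emph{Lens space surgeries and L-space homology spheres}, arXiv:0710.2531.

\end{thebibliography}

\end{document}
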